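# Relativistic stochastic φ⁴ theory at finite noise strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an interacting quantum field theory in 1+3 dimensions that is driven by spacetime white noise of finite strength. The random action is local and has statistical Poincaré symmetry. It contains a tower of ordinary scalar fields. One linear combination of them carries the φ⁴ interaction, and another is coupled to the noise. If the mixing coefficients obey certain sum rules, which we solve explicitly, the noise reaches the interaction as a smooth function. We prove that all correlation functions of the interacting field and its composite operators, including its energy density, are then finite to all orders in the interaction. Only the counterterms of the noise-free theory are needed. The sum rules are also necessary for this conclusion. The evolution is causal and Markovian, and it has a collapse version with Born probabilities and no superluminal signalling. A single field does not suffice. At finite coupling it diverges for every nonconstant Poincaré-invariant noise, and at the infinitesimal coupling proposed by Wang its three-particle emission probability diverges. The total energy of the tower remains infinite, but the infinite part does not reach the interaction.

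## I. INTRODUCTION

Random evolutions of the state vector are used to simulate open systems and to model the collapse of the wave function. In both settings one would like the dynamics to respect special relativity. The simplest Lorentz-invariant noise is white in space as well as in time. Ghirardi, Grassi and Pearle [1] coupled such a noise to a meson field and found that it injects energy at an infinite rate. A tachyonic noise spectrum postpones the excitation of the vacuum to higher orders [2], and Bedingham [3] avoided it with a nonstandard field. Myrvold [4] proved that a relativistic Markovian theory with standard fields and a stable vacuum must be deterministic.

Wang [5] gave the problem an action formulation. He added $\lambda\int dW(x)\,\phi(x)$ to the action of the φ⁴ theory and obtained a random $S$-matrix whose distribution is Lorentz invariant. To remove the ultraviolet divergences he sent the bare coupling to zero as $\lambda=\lambda_pm/\Lambda$, where $\Lambda$ is the momentum cutoff. He concluded that the theory is renormalizable, that the number of excited particles is Poisson distributed, and that the noise does not affect collisions. In this limit, however, the noise has no effect on any smeared free field, while the heating rate per volume, of order $\lambda^2\Lambda^3$, still diverges.

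Wang later solved the free theory at finite $\lambda$ and confirmed that its energy density is infinite [6]. He also drove fermions with the solution of a wave equation with a white source [7,8]. In the collapse version of that model the density matrix evolves nonlinearly and the Born rule is left open. Gundhi, Diósi and Carlesso [9] obtained a finite energy rate from colored noise by a prescription that drops the vacuum contribution. Piccione [10] subtracted this contribution from the evolution map, which is then no longer positive. Both works compute the energy of a free field at leading order in the noise. For interacting fields there are a one-loop renormalization in 1+3 dimensions [11] and a convergent treatment of the sine-Gordon model in 1+1 dimensions [12]. We know of no interacting model in 1+3 dimensions that has been shown to be finite to all orders under white noise of nonzero strength.

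In this paper we construct such a model. We keep the white noise, the locality and the φ⁴ interaction of Ref. [5], and we leave $\lambda$ finite. The noise and the interaction now act on different combinations of a tower of scalar fields. A quantum excited by the noise is at first invisible to the interaction. It becomes visible only through oscillation among the mass eigenstates, which takes a time proportional to its momentum. Time dilation thus shields the interaction from very fast quanta without selecting a frame.

We obtain three results. First, the interacting field and all its composite operators are finite to every order in the interaction, exactly in $\lambda$, if and only if the mixing obeys a set of sum rules. Second, the same dynamics can be written as a covariant collapse process that allows no signalling. Third, the single-field theory is divergent, both at finite $\lambda$ and in the limit of Ref. [5]. The interaction is treated throughout as a formal power series, whose convergence we do not claim. Nor do we make the vacuum stable or the total energy of the tower finite.

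Several ingredients are borrowed. The use of a meson between noise and matter goes back to Ref. [1], and kernels supported in a light cone appear in Refs. [3,7,10]. Our sum rules have the form of the Pauli–Villars conditions [13]. They need no ghosts, because the signs come from mixing, as in the Glashow–Iliopoulos–Maiani mechanism [14]. Expanding around the solution of the linear stochastic equation is standard [12,15]. Renormalization is done by the method of Epstein and Glaser [16–18].

The paper is organized as follows. Section II introduces the action and solves it without interaction. Section III renormalizes the interacting theory and establishes its symmetry and causality. Section IV constructs the collapse process. Section V revisits the single-field theory, and Sec. VI is a summary.

## II. RANDOM ACTION WITH MASS MIXING

### A. The action and its statistical symmetry

We set $\hbar=c=1$ and use the metric $(-,+,+,+)$. Let $\phi_0,\phi_1,\dots$ be real scalar fields with masses $0<m=m_0<m_1<\cdots$. Choose real numbers $v_a,e_a$ with $\sum_a(v_a^2+e_a^2)m_a^{2n}<\infty$ for every $n$, and define

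$$\phi=\sum_a v_a\phi_a,\qquad \psi=\sum_a e_a\phi_a,\qquad w_a=v_ae_a. \tag{1}$$

The random action is

$$I=-\int d^4x\Big[\frac12\sum_a\big(\partial_\mu\phi_a\partial^\mu\phi_a+m_a^2\phi_a^2\big)+\frac{g}{4!}\phi^4\Big]+\lambda\int_D dW(x)\,\psi(x). \tag{2}$$

The $dW(x)$ are independent centered Gaussians of variance $d^4x$. The open region $D$ lies in the future of some Cauchy surface, for example $D=\{t>0\}$. It plays the role of the driving period in Ref. [5]. All the fields have positive norm and positive energy.

We write $\psi(f)=\int f\psi$, and we denote the noise term by $\psi(j)$. Then $j$ is a Gaussian random distribution with $\mathbb E\,j(f)^2=\lambda^2\int_Df^2$, where $\mathbb E$ is the noise average. A Poincaré transformation maps $j$ to the white noise of the transformed region. This is the statistical symmetry of the action.

We impose the sum rules

$$\sum_a w_a\,m_a^{2n}=0,\qquad n=0,1,2,\dots \tag{3}$$

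They have the solution

$$m_a^2=m^2+(2^a-1)M^2,\qquad w_a=\frac{(-2)^a}{\prod_{i=1}^a(2^i-1)},\qquad v_a=|w_a|^{1/2},\qquad e_a=(-1)^av_a, \tag{4}$$

for any mass scale $M$. Indeed, the entire function $h(z)=\prod_{n\ge0}(1-2^{-n}z)$ satisfies $h(2z)=(1-2z)h(z)$. Comparing Taylor coefficients gives Euler's expansion $h(z)=\sum_aw_az^a$. Since $h(2^n)=0$, we have $\sum_aw_a(2^a)^n=0$ for all $n\geq 0$. Equation (3) follows because $m_a^{2n}$ is a polynomial in $2^a$. All the sums converge, since $|w_a|\le C\,2^{a-a(a+1)/2}$.

Deleting the fields with $a\ge1$ from this example leaves exactly the action of Ref. [5].

### B. Exact solution in the absence of interaction

At $g=0$ the Heisenberg equations are linear, and the noise shifts each free field by a number:

$$\phi_a\to\phi_a+e_aG_a*j. \tag{5}$$

Here $G_a$ is the retarded Green function of $\partial_t^2-\nabla^2+m_a^2$,

$$G_a(x)=\theta(t)\Big[\frac{\delta(s)}{2\pi}-\theta(s)\frac{m_a^2}{4\pi}\frac{J_1(z_a)}{z_a}\Big],\qquad s=t^2-\mathbf x^2,\quad z_a=m_a\sqrt s .$$

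The field $\psi$ is shifted by $R*j$, with $R=\sum_ae_a^2G_a$. The field $\phi$ is shifted by

$$u=K*j,\qquad K=\sum_aw_aG_a=\theta(t)\Big[\frac{\delta(s)}{2\pi}\sum_aw_a+\theta(s)\kappa(s)\Big]. \tag{6}$$

The identity $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$ gives the function $\kappa$ and its derivatives as

$$\kappa^{(n)}(s)=-\frac{1}{4\pi}\Big(-\frac12\Big)^n\sum_aw_a\,m_a^{2n+2}\,\frac{J_{n+1}(z_a)}{z_a^{\,n+1}}. \tag{7}$$

The last factor is bounded in modulus by its value at $z_a=0$, so these series converge uniformly.

The sum rule with $n=0$ removes the $\delta$-function from $K$. The others say that $\kappa^{(n)}(0)=0$ for all $n$. Hence $\theta(s)\kappa(s)$ is a smooth function on spacetime. All its derivatives vanish on the plane $t=0$, so the factor $\theta(t)$ does not spoil the smoothness. Therefore $K$ is smooth, Lorentz invariant and supported in the forward cone. It is not zero, since its Fourier transform has a pole at each mass with $w_a\ne0$.

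Let us call any real distribution supported in the future of a Cauchy surface a *source*. The support of a source meets the causal past of a compact set in a compact set. Thus $u(x)=j\big(K(x-\cdot)\big)$ is smooth for every source. If a sequence of sources in the future of one Cauchy surface converges in the sense of distributions, the functions $u$ converge locally with all their derivatives.

For white noise,

$$\mathbb E\,[\partial^\alpha u(x)]^2=\lambda^2\int_Dd^4y\,[\partial^\alpha K(x-y)]^2 , \tag{8}$$

which is locally bounded in $x$. Since $u$ is Gaussian, Sobolev's inequality then gives

$$\mathbb E\,\|u\|^p_{C^r(B)}<\infty\qquad\text{for all } r,\ p<\infty \text{ and bounded } B. \tag{9}$$

As a regularization we use $j_\epsilon=\varrho_\epsilon*j$, where $\varrho_\epsilon(x)=\epsilon^{-4}\varrho(x/\epsilon)$ and $\varrho\in C_c^\infty$ has unit integral. Then $u_\epsilon=\varrho_\epsilon*u$ tends to $u$ in $C^r(B)$ almost surely. By Eq. (9) and dominated convergence it also does so in every $L^p$.

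### C. Excitation of the vacuum

Take $g=0$ and $D=\{t>0\}$, and start from the vacuum. We use $\Theta=\frac12:\!\dot\phi^2+(\nabla\phi)^2+m^2\phi^2\!:$ for the energy density of $\phi$. The colons denote ordinary normal ordering of the free fields, which does not involve the noise. We insert $\dot K^2+(\nabla K)^2=4(2t^2-s)\kappa'^2$ and $d^3\mathbf x=2\pi\sqrt{t^2-s}\,ds$ into Eq. (8), and obtain

$$\frac{d}{dt}\mathbb E\langle\Theta\rangle=\pi\lambda^2\int_0^{t^2}ds\,\sqrt{t^2-s}\,\Big[4(2t^2-s)\kappa'(s)^2+m^2\kappa(s)^2\Big]. \tag{10}$$

This rate is finite at all times. By Eq. (7), $\kappa=O(s^{-3/4})$ and $\kappa'=O(s^{-5/4})$ at large $s$. Dominated convergence then shows that the rate grows as $8\pi\lambda^2t^3\int_0^\infty\kappa'^2ds$. For the example (4) with $m\ll M$, this is the rate of the single-field theory with a cutoff of order $M^2t$, as the oscillation picture suggests. Equation (10) uses only the first two sum rules, which can be met with three fields.

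Now suppose that Eq. (3) fails, and let $n$ be the first index at which it does. By Eqs. (6) and (7), $\partial_t^nK$ then contains a nonzero multiple of $t^n\delta(s)$. So $\partial_t^nK(x-\cdot)$ is not square integrable on $D$ for any $x\in D$. The regularized version of Eq. (8) must then diverge as $\epsilon\to0$, since otherwise weak compactness would put this distribution in $L^2(D)$. Thus the mean of $:\!(\partial_t^n\phi)^2\!:$ is infinite.

*The sum rules are therefore necessary for all composite operators of $\phi$ to be finite.* With finitely many masses, Eq. (3) is a Vandermonde system and forces every $w_a$ to vanish. So an infinite tower is also necessary, unless the noise does not reach $\phi$ at all.

The same argument applies to $R$, whose $\delta$-function has the positive coefficient $\sum_ae_a^2/2\pi$. The mean of $:\!\dot\psi^2\!:$ is infinite, and so is the total energy density. Our aim is to show that this infinity never enters the interacting field.

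## III. φ⁴ THEORY AT FINITE NOISE STRENGTH

### A. $S$-matrix in the absence of noise

Let $\mathcal F$ be the Fock space of the tower and $H_0$ its free Hamiltonian. Let $\mathcal F^\infty$ be the dense subspace on which all powers of $H_0$ are defined.

By a *local term* we mean a finite sum $F=\sum_i\int f_iO_i$ with real $f_i\in C_c^\infty$. Each $O_i$ is either a monomial in $\phi$ and its derivatives or one of the linear fields $\psi,\phi_a$. The support of $F$ is the union of the supports of the $f_i$. We write $F_1\succ F_2$ if the support of $F_1$ does not meet the causal past of the support of $F_2$.

We need the renormalized time-ordered exponential $S(F)=Te^{iF}$, as a power series in $F$, with four properties.

**(S1)** Its coefficients map $\mathcal F^\infty$ to itself. For test functions supported in a fixed compact set and for each $k$, there are $C,k',r$ such that

$$\|H_0^k\,T(f_1O_1,\dots,f_nO_n)\Psi\|\le C\prod_i\|f_i\|_{C^r}\;\|(1+H_0)^{k'}\Psi\| .$$

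**(S2)** It is unitary and Poincaré covariant.

**(S3)** If $F_1\succ F_2$, then $S(F_1+F+F_2)=S(F_1+F)\,S(F)^{-1}S(F+F_2)$ for every $F$.

**(S4)** It obeys Wick's expansion, with translation-invariant numerical distributions as coefficients. In particular, shifting the fields by smooth functions in the normal-ordered form of $S(F)$ is the same as shifting them in $F$.

For finitely many free fields this is the theorem of Epstein and Glaser [16–18]. Our $\phi$ is a generalized free field (compare Ref. [19]), so we check that their induction still works. Its algebraic part uses only Wick's theorem, locality and covariance, which hold for $\phi$. Its analytic part has two steps.

In the first step, (S3) fixes the numerical distributions away from the total diagonal. Locally they are sums of products

$$t_A(x_A)\,t_B(x_B)\prod_lW(x_{a_l}-x_{b_l}),\qquad a_l\in A,\quad b_l\in B. \tag{11}$$

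Here $A$ and $B$ partition the vertices, $t_A$ and $t_B$ are known from lower orders, and $W$ may carry derivatives. The two-point function of $\phi$ is

$$W(x)=\int d\mu(p)\,e^{ipx},\qquad d\mu=\sum_a\frac{v_a^2\,d^3\mathbf p}{(2\pi)^3\,2\sqrt{\mathbf p^2+m_a^2}} .$$

The measure $\mu$ is supported in the forward cone, and $\mu\{p^0\le E\}\le E^2\sum_av_a^2/8\pi^2$.

Test the product (11) with a function $f$ at fixed line momenta $p_l$. Since $t_A$ is translation invariant, we may integrate by parts in the center of mass of $A$. For every $k$ the result is then bounded by

$$C_k\|f\|_{C^{r+k}}\Big(1+\sum_l|p_l|\Big)^{r}\Big(1+\Big|\sum_lp_l\Big|\Big)^{-k}, \tag{12}$$

with $r$ independent of $k$. In the forward cone $\sum_l|p_l|\le\sqrt2\,|\sum_lp_l|$. The integrals over $\mu$ therefore converge, and the product exists.

Replacing $W(x)$ by $\eta^2W(\eta x)$ only rescales the masses and leaves the bound on $\mu$ unchanged. The estimate is thus uniform in $\eta$. Recall that the scaling degree of $t$ is the infimum of those $\omega$ for which $\eta^\omega t(\eta x)$ stays bounded as $\eta\to0$. We have shown that the scaling degree of (11) is at most the sum of those of $t_A$ and $t_B$, plus two for each line and one for each derivative. This is the same as for a single free field.

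The second step does not involve $W$. A distribution on $\mathbb R^d\setminus\{0\}$ with finite scaling degree $\omega$ extends to $\mathbb R^d$ with the same scaling degree. The extension is unique up to derivatives of $\delta$ of order at most $\omega-d$ [17], and it can be chosen Lorentz covariant [18]. For quartic vertices and $N$ external legs, $\omega-d\le4-N$. The counterterms are therefore a constant, $\phi^2$, $(\partial\phi)^2$ and $\phi^4$. None of them involves $\psi$ or changes the ratios of the $v_a$.

To obtain (S1), apply the estimate (12) to the uncontracted fields. A term that absorbs energy $E$ and emits energy $E'$ has a kernel bounded by

$$C_k\prod_i\|f_i\|_{C^{r+k}}\,(1+E+E')^r\,(1+|E'-E|)^{-k}.$$

For large $k$ this is square integrable after multiplication by any given power of $1+E'$ and a sufficiently negative power of $1+E$. Together with the bound $H_0/m$ on the particle number, this gives (S1).

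Finally, a contraction with a smeared linear field is a smooth function and needs no renormalization. The series in a linear term sums to a Weyl operator, which preserves $\mathcal F^\infty$.

### B. Renormalization in the presence of noise

We write the interaction as $V=-\frac g{4!}\int\gamma\phi^4$, where $\gamma\in C_c^\infty$ equals one on a large double cone. The dependence on $\gamma$ is discussed in Sec. III C.

First let $j$ be smooth and of compact support. The $S$-matrix of the action (2) is then $S(V+\psi(j))$. The Heisenberg operator $[A]_j$ of a local term $A$ is given by Bogoliubov's formula,

$$\mathcal S_j(F)=S(V+\psi(j))^{-1}S(V+\psi(j)+F),\qquad [A]_j=-i\frac{d}{d\alpha}\mathcal S_j(\alpha A)\Big|_{\alpha=0}. \tag{13}$$

Let $F^j$ denote $F$ after the substitution (5). We claim that

$$S(F+\psi(j))=S(\psi(j))\,S(F^j). \tag{14}$$

By Wick's theorem, time ordering with $e^{i\psi(j)}$ shifts $\phi_a(x)$ in the normal-ordered form of $S(F)$ by $i\int j(y)\langle T\phi_a(x)\psi(y)\rangle d^4y$. Multiplying by $S(\psi(j))$ from the left shifts it by $i\int j(y)\langle\psi(y)\phi_a(x)\rangle d^4y$ instead. The difference of the two shifts is

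$$i\int d^4y\;\theta(x^0-y^0)\,[\phi_a(x),\psi(y)]\,j(y)=e_a(G_a*j)(x).$$

Property (S4) now gives Eq. (14).

The factor $S(\psi(j))$ is the free stochastic $S$-matrix, which contains the divergence found in Ref. [5]. It cancels in Eq. (13):

$$\mathcal S_j(F)=S(V^j)^{-1}S(V^j+F^j),\qquad V^j=-\frac g{4!}\int\gamma\,(\phi+u)^4. \tag{15}$$

The right-hand side makes sense for every source. Indeed, $V^j$ and $F^j$ are again local terms, whose test functions are the original ones times polynomials in the smooth functions $\partial^\alpha u$. Linear terms in $F$ acquire only constants, such as $\int f\,R*j$. Moreover, only a bounded part of $j$ enters Eq. (15), so the restriction to compact support is immaterial.

Consider a fixed order in $g$ of a vector $[A]_j\cdots[B]_j\Psi$ with $\Psi\in\mathcal F^\infty$. It is a finite sum of products of time-ordered products acting on $\Psi$. By (S1), it is a continuous polynomial in $u\in C^r$, for some finite $r$, and in the constants just mentioned. Those constants are continuous in $j$, and they are Gaussian for white noise. Equation (9) and the convergence of $u_\epsilon$ now yield our main result.

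*Assume the sum rules (3). For every finite $\lambda$, every $\Psi\in\mathcal F^\infty$ and all local terms $A,\dots,B$, each order in $g$ of $[A]_{j_\epsilon}\cdots[B]_{j_\epsilon}\Psi$ converges as $\epsilon\to0$, almost surely and in every $L^p$ with $p<\infty$. The limit does not depend on $\varrho$ and is given by Eq. (15). No counterterm depends on $\lambda$ or $\epsilon$.*

The result covers the smeared energy density $\Theta+g\phi^4/4!$, together with all its quantum and statistical moments. It also shows that $S(V^j)$ is a random unitary series on $\mathcal F$. This is the $S$-matrix in the interaction picture defined by the exact solution (5).

The noise and the interaction are not independent here. For example, $V^j$ contains a random shift $gu^2/2$ of the squared mass. By Eq. (8) its mean is finite and, for $g>0$, positive once the noise has reached $\phi$.

### C. Statistical symmetry, causality and Markov property

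Each identity below is first derived for smooth sources. It extends to all sources by the continuity just proved.

Let $L$ be a Poincaré transformation, represented by $U(L)$. Property (S2) and the invariance of the $G_a$ give

$$U(L)\,\mathcal S_j(F)\,U(L)^{-1}=\mathcal S_{Lj}(LF), \tag{16}$$

with $\gamma$ transformed as well. Since $Lj$ is the white noise of $LD$, the joint distribution of all Heisenberg operators is covariant. No cutoff remains in this statement.

Property (S3) gives

$$\mathcal S_j(F_1+F_2)=\mathcal S_j(F_1)\,\mathcal S_j(F_2)\qquad\text{if }F_1\succ F_2 . \tag{17}$$

For spacelike separated supports both orders are allowed, so the Heisenberg operators commute in every realization of the noise. Property (S3) also shows that $\mathcal S_j(F)$ is unchanged when $j$ or $V$ is altered outside the causal past of the support of $F$.

Next, take the double cone large enough to contain the observables and the part of $D$ in their past. A change of $\gamma$ outside it conjugates all operators $\mathcal S_0(F)$ supported inside by one and the same unitary [17]. Since $\mathcal S_j(F)=\mathcal S_0(\psi(j))^{-1}\mathcal S_0(\psi(j)+F)$, the same unitary serves for every $j$. The choice of $\gamma$ therefore only relabels the initial state.

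Finally, let a Cauchy surface $\Sigma$ split the noise into an earlier part $j_-$ and a later part $j_+$. Consider the algebra generated by the operators $[A]_k$, where $A$ is supported after $\Sigma$ and $k$ is any source supported on or after $\Sigma$. If $j_-$ and $k$ are smooth and supported strictly on their own sides of $\Sigma$, (S3) gives

$$\mathcal S_{j_-+k}(F)=\Gamma^{-1}\mathcal S_k(F)\,\Gamma,\qquad \Gamma=\mathcal S_0(\psi(j_-)). \tag{18}$$

We now remove the regularization of $k$ and then that of $j_-$, using functions $\varrho$ supported in the open forward and backward cones, respectively. Although $\Gamma$ has no limit, every polynomial relation among the $[A]_k$ passes to the $[A]_{j_-+k}$. Hence $[A]_k\mapsto[A]_{j_-+k}$ is a $*$-homomorphism.

Composing this map with the initial state defines the random state on $\Sigma$. All later expectation values depend only on that state and on $j_+$, which is independent of $j_-$. The evolution is thus Markovian.

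One may trade the Markov property for a finite total energy density. Keep one conventional φ⁴ field and couple it to the smooth noise $K*j$. Its shift $G_0*K*j$ again satisfies Eq. (9). The finiteness proof and Eqs. (16) and (17) apply unchanged, and they now cover every local polynomial of the theory.

## IV. COLLAPSE OF THE STATE VECTOR

### A. Signal field and conditional state

A random unitary evolution does not select an outcome. We now construct a collapse process with the same averages, using characteristic operators as in the theory of continuous measurement [20,21].

Let $\lambda\neq0$, and restrict $D$ to the past of a Cauchy surface $\Sigma$. Let $\mathcal H$ be the space of square-integrable functions $\Phi(j)$ of the noise with values in $\mathcal F$. For real $f\in C_c^\infty(D)$ define

$$(\tau(f)\Phi)(j)=\exp\Big[-\frac{j(f)}{2\lambda^2}-\frac{\|f\|_2^2}{4\lambda^2}\Big]\Phi(j+f),\qquad Z(f)=\mathcal S_j(\psi(f))\,\tau(f). \tag{19}$$

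By the Cameron–Martin formula the $\tau(f)$ are unitary, and they satisfy $\tau(f)\tau(f')=\tau(f+f')$. The definition (13) implies

$$\mathcal S_j(\psi(f))\,\mathcal S_{j+f}(F)=\mathcal S_j(\psi(f)+F). \tag{20}$$

Taking $F=\psi(f')$ gives $Z(f)Z(f')=Z(f+f')$. These operators therefore commute, even for timelike separated supports.

At $g=0$ they are

$$Z_0(f)=\exp\Big[i\psi(f)+i\!\int\! f\,R*j+\frac i2\!\int\! f\,R*f\Big]\tau(f). \tag{21}$$

This is a strongly continuous unitary representation of the nuclear space $C_c^\infty(D)$. By Minlos's theorem and the spectral theorem [22], $\mathcal H$ is a direct integral $\int^\oplus\mathcal H_Y\,d\nu(Y)$ over real distributions $Y$, in which $Z_0(f)$ is multiplication by $e^{iY(f)}$. We call $Y$ the signal field.

Let $\mathcal U$ be multiplication by $S(V^j)$. Equations (14) and (15) give

$$\mathcal S_j(\psi(f))=S(V^j)^{-1}\,\mathcal S_j(\psi(f))\big|_{g=0}\,S(V^{j+f}),$$

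and hence $Z(f)=\mathcal U^{-1}Z_0(f)\,\mathcal U$. By Sec. III B, every coefficient of $\mathcal U\Psi$ lies in $\mathcal H$ when $\Psi\in\mathcal F^\infty$. For a normalized initial state $\Psi$ we can therefore define the conditional state on $\Sigma$ and its probability by

$$\Psi_Y=(\mathcal U\Psi)(Y),\qquad dP(Y)=\|\Psi_Y\|^2\,d\nu(Y). \tag{22}$$

Each order of $P$ is a finite signed measure. Its total mass is one by unitarity, and it is positive in the sense of perturbation theory, being the squared norm of a series. It is linear in $|\Psi\rangle\langle\Psi|$.

For finitely many noise modes, the passage from $j$ to $Y$ is a Fourier transform. The Gaussian integral over $j$ then replaces the noise term of Eq. (2) by $i\lambda^2\int_D(\psi-Y)^2$. This is the action of continuous spontaneous localization, with $\psi$ as the collapse operator.

The characteristic functional of the signal is

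$$\int e^{iY(f)}dP(Y)=\langle\Psi|Z(f)|\Psi\rangle_{\mathcal H}. \tag{23}$$

By Eq. (16) it is covariant. By Sec. III C it is unaffected by any change of the noise region or of the local interaction outside the causal past of the support of $f$. Thus the statistics of the signal do not depend on the choice of a later $\Sigma$, and they cannot carry a superluminal message.

If $F$ is supported after $\Sigma$, Eqs. (17) and (20) give $Z(f)\mathcal S_j(F)=\mathcal S_j(F)Z(f)$. So an observable $[A]_j$ located after $\Sigma$ commutes with the signal and has the conditional expectation

$$\big\langle\Psi_Y,(\mathcal U[A]_j\Psi)(Y)\big\rangle\big/\|\Psi_Y\|^2 .$$

Its average over $P$ equals $\mathbb E\langle\Psi|[A]_j|\Psi\rangle$. *The collapse process therefore has the same finite averages as the unitary theory, to all orders in $g$.*

### B. Selection of a branch

We estimate the collapse itself at $g=0$. Doing the Gaussian integral over $j$ in Eq. (23) gives

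$$\int e^{iY(f)}dP=\langle\Psi|e^{i\psi(f)}|\Psi\rangle\,\exp\Big[-\frac{\|f\|_2^2}{8\lambda^2}-\frac{\lambda^2}2\int_Dd^4y\Big(\int d^4x\,f(x)R(x-y)\Big)^2\Big]. \tag{24}$$

Let $\Omega$ be the vacuum. Prepare two branches $\Psi_i=e^{i\phi(h_i)}\Omega$ with sources $h_i\in C_c^\infty$ that act on $\phi$ before $D$. In branch $i$, the variable $Y(f)$ is Gaussian with mean $\int f\,K*h_i$. Its variance $\sigma^2$ does not depend on $h_i$. Let $\Delta$ be the distance between the two means, and let $\Pi_i$ project on the outcomes nearer to mean $i$.

The Gaussian tail bound gives $\|\Pi_1\Psi_2\|,\|\Pi_2\Psi_1\|\le e^{-\Delta^2/16\sigma^2}$. For $\Psi=c_1\Psi_1+c_2\Psi_2$ it follows that

$$\|\Pi_i\Psi-c_i\Psi_i\|\le(|c_1|+|c_2|)\,e^{-\Delta^2/16\sigma^2}. \tag{25}$$

Up to this error, outcome $i$ occurs with probability $|c_i|^2$ and leaves the conditional state of branch $i$. Since $\Delta$ is linear in $h_1-h_2$, the error falls as a Gaussian in the size of the superposition.

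## V. REVISIT OF THE SINGLE-FIELD THEORY

### A. Finite coupling

We now show that the extra fields cannot be replaced by a better stationary noise. Take one field, $\phi=\psi=\phi_0$, and let $j=\lambda\chi\xi$ with $\lambda\ne0$ and a switching function $0\le\chi\in C_c^\infty$. Here $\xi$ is any real centered random distribution with a Poincaré-invariant covariance. It need not be Gaussian or white. We write $\mathbb E|\xi(f)|^2=\int|\hat f|^2d\mu_\xi$ and assume only that $\mu_\xi$ is not concentrated at $k=0$. Regularizing $\xi$ multiplies $\mu_\xi$ by $|\hat\varrho(\epsilon k)|^2$.

Let $\Box_m=\partial_t^2-\nabla^2+m^2$. Choose a real test function $f$ with $f\chi\not\equiv0$, supported where $\gamma=1$. The field equation reads

$$X\equiv[\phi(\Box_mf)]_j-j(f)=-\frac g6\int f:\!(\phi+u)^3\!:+\,O(g^2),\qquad u=G_0*j .$$

At order $g$, the two-particle component of $X\Omega$ is $-\frac g2\int fu:\!\phi^2\!:\Omega$. Counterterms of degree at most three with nonrandom coefficients, even coefficients depending on $x$, $\lambda$ and $\epsilon$, add only a nonrandom vector to this component. Since $u$ is centered, they cannot lower its mean square.

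The two-particle phase space is bounded below for $-p^2>8m^2$. The $g^2$ coefficient of $\mathbb E\|X\Omega\|^2$ is therefore at least a positive constant times

$$\lambda^2\!\int d\mu_\xi(k)\,|\hat\varrho(\epsilon k)|^2Q(k),\qquad Q(k)=\int_{-p^2>8m^2}d^4p\;|\widehat{fu_k}(p)|^2, \tag{26}$$

where $u_k=G_0*(\chi e^{ikx})$ and $Q(-k)=Q(k)$.

We claim that on each orbit $k^2=\text{const}$ there is a $c>0$ with $Q(k)\ge c/|\mathbf k|^2$ at large $|\mathbf k|$. Put $\beta_k=-2i|\mathbf k|e^{-ikx}u_k$. Duhamel's formula contains the factor $(m^2-\nabla^2)^{-1/2}$, which gives $\|u_k(t)\|_{L^2}\le C/|\mathbf k|$. So $\beta_k$ is locally bounded in $L^2$. It vanishes at early times and satisfies

$$\frac{k^\mu}{|\mathbf k|}\partial_\mu\beta_k+\frac{i}{2|\mathbf k|}(\Box_m+k^2)\beta_k=\chi .$$

Take any sequence on the orbit with $k^0\to+\infty$. Along a subsequence, $k/|\mathbf k|$ tends to a null vector $n$ and $\beta_k$ converges weakly. The limit solves $n^\mu\partial_\mu B=\chi$, so it is $B(x)=\int_0^\infty\chi(x-rn)\,dr$. This function is positive wherever $\chi$ is.

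Since $f$ has compact support, $-2i|\mathbf k|\,\widehat{fu_k}(k+q)\to\widehat{fB}(q)$ for every $q$. Also $-(k+q)^2\to+\infty$ whenever $nq<0$. Fatou's lemma and Parseval's identity give

$$\liminf\,4|\mathbf k|^2Q(k)\ge\int_{nq<0}d^4q\,|\widehat{fB}(q)|^2=\frac{(2\pi)^4}2\|fB\|_2^2>0,$$

which proves the claim.

Away from $k=0$, the invariant measure $\mu_\xi$ is a superposition of the measures $d^3\mathbf k/|k^0|$ on the orbits. Each orbit contributes a divergent integral $\int d^3\mathbf k/|\mathbf k|^3$. By Fatou's lemma, Eq. (26) tends to infinity as $\epsilon\to0$.

*At finite coupling, the single-field theory thus diverges at order $g^2\lambda^2$ for every nonconstant Poincaré-invariant noise.* The smooth noise $K*j$ of Sec. III C escapes this result because it is not stationary.

### B. Infinitesimal coupling

The limit $\lambda=\lambda_pm/\Lambda$ of Ref. [5] does not make the interacting $S$-matrix finite either. Start from the vacuum, and let the white-noise modes with $|\mathbf p|\le\Lambda$ act in a large spacetime volume $\mathcal V$. Let $\rho_n(y)$ be the $n$-particle part of the Källén–Lehmann density of $\phi$ at squared mass $y$. To order $\lambda^2$, the probability of emitting $n$ particles is

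$$P_n=\lambda^2\mathcal V\int dy\,\rho_n(y)N_\Lambda(y),\qquad N_\Lambda(y)=\int_{|\mathbf p|\le\Lambda}\frac{d^3\mathbf p}{(2\pi)^3\,2\sqrt{\mathbf p^2+y}} . \tag{27}$$

With $\rho_1=\delta(y-m^2)$ we recover $P_1\to\lambda_p^2m^2\mathcal V/8\pi^2$, as in Ref. [5]. For three particles, the tree amplitude $g/(y-m^2)$ gives

$$\rho_3(y)=\frac{g^2}{3!\,2\pi}\,\frac{\Phi_3(y)}{(y-m^2)^2}\simeq\frac{g^2}{3072\pi^4\,y}\qquad(y\gg m^2),$$

where $\Phi_3(y)\simeq y/256\pi^3$ is the three-body phase space. The ratio $N_\Lambda(y)/N_\Lambda(m^2)$ tends to one for $y\ll\Lambda^2$ and is $O(\Lambda/\sqrt y)$ for $y\gg\Lambda^2$. Hence

$$\frac{P_3}{P_1}=\frac{g^2}{3072\pi^4}\Big[\ln\frac{\Lambda^2}{m^2}+O(1)\Big]+O(g^3). \tag{28}$$

This ratio depends neither on $\lambda$ nor on the normalization of the field, and $g$ is renormalized only at higher order. No renormalization can make it finite. Moreover, a Poisson law would give $P_3=O(\lambda_p^6)$, whereas Eq. (28) gives a term of order $g^2\lambda_p^2$.

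In Ref. [5] this process belongs to the diagrams with a noise insertion on an internal line. They were discarded after an integration over the momentum of that line alone, although the rest of the diagram depends on the same momentum. The free-field Poisson law of Ref. [5] is not affected, but its extension to $g\neq0$ and the claimed renormalizability do not hold.

## VI. SUMMARY

We have constructed a stochastic φ⁴ theory in 1+3 dimensions with a local action, white noise and a finite noise coupling. The sum rules (3), solved by Eq. (4), make the response of the interacting field to the noise smooth. All correlation functions of that field and its composite operators are then finite to all orders, with the counterterms of the noise-free theory. The sum rules are necessary as well as sufficient for this. The evolution is covariant, causal and Markovian, and Eq. (22) turns it into a collapse process with the same averages. The single-field theory fails both at finite coupling and in the limit $\lambda\to0$ used previously (see Eqs. (26) and (28)).

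Three limitations remain. The construction is perturbative in $g$, and the branch estimate (25) was derived only at $g=0$. The heating rate (10) is finite but grows with time. Finally, the vacuum is unstable, as Myrvold's theorem requires, and the field $\psi$ acquires an infinite energy density. We have shown that this energy produces no divergence in the φ⁴ interaction, but gravity would couple to it. It is also open whether a finite tower suffices, to all orders, for the correlation functions of $\phi$ alone.
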